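\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\F{\mathbb{F}}
\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Ex{\mathbf{E}}
\newcommand\Pb{\mathbf{P}}
\newcommand\CE{\mathcal{E}}
\newcommand\CL{\mathcal{L}}
\newcommand\ve{\mathbf}
\newcommand\om{\bm{\omega}}

\begin{document}
\title[Progression-free sets with power-saving uniformity]{Progression-free sets that are Gowers uniform with a power saving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each fixed $s\geq2$ and every large prime $N$, we construct a set $A\subset\Z/N\Z$ with no nontrivial three-term arithmetic progression whose normalized indicator function satisfies $\|\nu_A-1\|_{U^s}\leq N^{-c(s)}$. This strengthens a theorem of Shao, whose sets have few progressions and a logarithmic saving. Up to the values of the exponents, our construction reaches every possible combination of density and uniformity. More generally, for every $k\geq3$ we construct sets without $k$-term progressions that have the random count, with a power saving, for every bounded system of linear forms not itself containing a $k$-term progression.
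\end{abstract}

\maketitle

\section{Introduction}

Gowers \cite{Gow} introduced the uniformity norms to count $k$-term arithmetic progressions ($k$-APs) in his proof of Szemer\'edi's theorem \cite{Sze}. For a real function $f$ on a finite abelian group $G$, put
$$
\Lambda_k(f)=\E_{x,d\in G}\prod_{l=0}^{k-1}f(x+ld),\qquad
\|f\|_{U^s}^{2^s}=\E_{x\in G}\E_{\ve h\in G^s}\prod_{\om\in\{0,1\}^s}f(x+\om\cdot\ve h).
$$
For a set $A\subset G$ of density $\alpha>0$, write $\nu_A=\alpha^{-1}1_A$. When $G=\Z/N\Z$ with $N\geq k$ prime, the generalized von Neumann theorem reads
\begin{equation}\label{eq:gvn}
|\Lambda_k(\nu_A)-1|\leq k\alpha^{-(k-1)}\|\nu_A-1\|_{U^{k-1}}.
\end{equation}
So uniformity which is polynomially small in the density forces progressions. Conlon, Fox and Zhao \cite{CFZnorm} showed that the hypothesis $\|\nu_A-1\|_{U^{k-1}}=o(\alpha^{k-1})$ even gives a relative Szemer\'edi theorem in $A$. In contrast, the linear forms conditions used in the relative Szemer\'edi theorems of \cite{GT,CFZ} need only hold with error $o(1)$. Gowers and Green asked whether $\|\nu_A-1\|_{U^s}=o(1)$ is enough when $s$ is large in terms of $k$; see \cite{GowTr} and \cite[Section~7]{CFZ}.

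Shao \cite{Shao} recently gave a negative answer to the counting form of this question. For fixed $s$ and $(\log N)^{-1/2}<\theta<1/2$, he found $A\subset\Z/N\Z$ with
$$
\|\nu_A-1\|_{U^s}^{2^s}=O_s(\theta),\qquad \Lambda_3(\nu_A)\leq4\exp\big(-c(s)(\theta\log N)^{1/2}\big).
$$
He asked whether $U^s$-uniformity for large $s$ at least forces one nontrivial $3$-AP. Since the saving in the Gowers norm is logarithmic, his theorem also leaves open whether the polynomial loss in \eqref{eq:gvn} is necessary once $U^{k-1}$ is replaced by a higher norm.

We settle both matters with one construction. Call a set \emph{$k$-AP-free} if it contains no $k$-AP with nonzero common difference, and let $\beta_k(G)$ be the largest density of a $k$-AP-free subset of $G$.

\begin{theorem}\label{thm:main}
For every $s\geq2$ there is a constant $C=C(s)$ with the following property. Let $G=\Z/N\Z$ with $N$ prime, let $0<\eps\leq1/2$, and suppose that
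\begin{equation}\label{eq:range}
\eps^{-C}N^{-1/2^{s-1}}\leq\alpha\leq\eps^C.
\end{equation}
Then there is a set $A\subset G$ of density between $(1-\eps)\alpha$ and $(1+\eps)\alpha$ such that
$$
\|\nu_A-1\|_{U^s}\leq\eps,\qquad \Lambda_3(\nu_A)\leq\exp\big(-\log^2(1/\eps)\big)+\frac{N}{|A|^2}.
$$
If in addition $\alpha\leq\beta_3(G)^C$, then $A$ can be chosen to be $3$-AP-free.
\end{theorem}

The term $N/|A|^2$ is the contribution of the trivial progressions. By Behrend's theorem \cite{Beh}, there is an absolute constant $C_*$ such that
\begin{equation}\label{eq:behrend}
\beta_3(\Z/N\Z)\geq\exp(-C_*\sqrt{\log N}).
\end{equation}
Taking $c=1/(2^sC)$, $\eps=N^{-c}$ and $\alpha=\eps^C$, we therefore obtain for every large prime $N$ a $3$-AP-free set with
\begin{equation}\label{eq:power}
\|\nu_A-1\|_{U^s}\leq N^{-c}.
\end{equation}
Taking instead $\eps=\exp(-C_*\sqrt{\log N})$ and $\alpha=\eps^C$, we obtain a $3$-AP-free set of density $\exp(-O_s(\sqrt{\log N}))$ whose uniformity is a fixed power of its density. In particular, for every $k\geq3$ and every $s$, a relative Szemer\'edi theorem whose only hypothesis is a bound on $\|\nu_A-1\|_{U^s}$ must require that bound to be polynomially small in the density.

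Apart from the value of $C$, none of the three restrictions on $\alpha$ can be relaxed. Let $A$ have density $\alpha\leq1/2$ and satisfy $\|\nu_A-1\|_{U^s}\leq\eps$. If $A$ is $3$-AP-free then $\alpha\leq\beta_3(G)$. If $\Lambda_3(\nu_A)\leq1/2$ then $\alpha^2\leq6\eps$, by \eqref{eq:gvn} and the monotonicity of the Gowers norms. Finally, retaining only the cubes with $h_s=0$, as in \cite[Section~4]{Shao}, gives $\|f\|_{U^s}^{2^s}\geq N^{-1}(\E f^2)^{2^{s-1}}$. With $f=\nu_A-1$ this yields
\begin{equation}\label{eq:lower}
\alpha\geq\tfrac12\eps^{-2}N^{-1/2^{s-1}}.
\end{equation}

Cubes play no special role in our argument. We can exclude $k$-APs while keeping the random count of every bounded pattern that does not contain one. In the next statement, linear forms in $t$ variables are identified with their coefficient vectors in $\Z^t$, and the case $n=1$ is the cyclic group.

\begin{theorem}\label{thm:forms}
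For all $k\geq3$ and $t\geq1$ there is a constant $C=C(k,t)$ with the following property. Let $G=\F_p^n$ with $p\geq C$ prime, let $N=|G|$, and let $N^{-1/C}\leq\eps\leq\min(\beta_k(G),1/2)$. Then there is a $k$-AP-free set $A\subset G$ of density at least $\eps^C$ such that
$$
\Big|\E_{\ve x\in G^t}\prod_{L\in\CL}\nu_A(L(\ve x))-1\Big|\leq\eps
$$
for every $k$-AP-free set $\CL\subset\{-t,\ldots,t\}^t\setminus\{0\}$ of at most $t$ linear forms.
\end{theorem}

Thus a finite list of homogeneous linear forms conditions can force a $k$-AP in $\Z/N\Z$ only if one of its systems already contains a $k$-AP, as some of those in \cite{CFZ} do. Both theorems come from the following statement about random sets.

\begin{theorem}\label{thm:random}
For all $k\geq3$ and $t\geq1$ there is a constant $C_0=C_0(k,t)\geq1$ with the following property. Let $G=\F_p^n$ with $p\geq C_0$ prime, let $0<\eta\leq1/2$, and let $0<\alpha\leq\eta^{C_0}$. For every coloring of $G$ with at most $1/\eta$ colors, there is a random set $A\subset G$ such that
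\begin{enumerate}
\item[(a)] every $k$-AP in $A$ is monochromatic;
\item[(b)] $|\Pb(S\subset A)-\alpha^{|S|}|\leq\eta\alpha^{|S|}$ for every $k$-AP-free $S\subset G$ with $|S|\leq t$;
\item[(c)] $\Pb(S\subset A)\leq(\eta^{-C_0}\alpha)^{|S|}$ for every $S\subset G$.
\end{enumerate}
If $\eta\leq\beta_k(G)$, there is also a random $k$-AP-free set $A\subset G$ satisfying \textup{(b)}.
\end{theorem}

Progression-free uniform sets were previously constructed by Bennett and Bohman \cite{BB}, whose sets are $U^s$-uniform and $k$-AP-free for $k=2^{s-1}+1$. For $k=3$ this covers $s=2$, as does an example of Lev in $\F_3^n$ described in \cite[Section~4]{Shao}. A counting counterexample for sparse graphs was given by Sah, Sawhney, Tidor and Zhao \cite{SSTZ}. Theorem~\ref{thm:forms} may also be compared with the $k$-AP-free sets rich in shorter progressions found by Fox and Pohoata \cite{FP} and by Pohoata and Roche-Newton \cite{PR}.

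\subsection*{Proof ideas}

Like Shao, and Green and Wolf \cite{GW} before him, we view $G$ through many random affine forms. We do not impose a separate condition on each form, because the Gowers norm would detect the bias in a single coordinate. Instead we link the conditions by error-correcting codes.

The forms are arranged in an array with $m\asymp\log(1/\eta)$ rows and a bounded number of columns, and each position $(i,j)$ carries a random label $u_{ij}$. In most rows, a point $x_0$ selects a position where the form is close to $0$ at $x_0$. If $x_0$ begins a $k$-AP, then at this position the other terms are approximately in the ratio $1:2:\cdots:(k-1)$, and a suitable random function $\Phi$ turns this into an exact linear relation over a finite field. We ask two things of each point of $A$. The labels at its selected positions must agree with a codeword $v$. Its values of $\Phi$ must have the form $M(i)u_{ij}+\rho_{ij}$, where $M$ is a matrix of codewords and $\rho$ is one of many random masks assigned to its color. (Giving each message many random encodings is an idea from wiretap coding \cite{Wyn}.)

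At the positions selected by $x_0$, the term $M(i)u_{ij}$ becomes $M(i)v(i)$. We use codes in which such products span a small space, too small to conceal a difference between masks. This forces the colors to agree. For a $k$-AP-free set $S$, on the other hand, relations between the values of $\Phi$ occur almost only at unselected positions, where the random labels conceal them. The codes must also have linearly many independent coordinates over a field of fixed size. Algebraic geometry codes have both properties, a fact used in secret sharing by Chen and Cramer \cite{CC}.

Section~\ref{sec:local} provides $\Phi$ and the codes. Theorem~\ref{thm:random} is proved in Section~\ref{sec:random}, and the other two theorems are deduced in Section~\ref{sec:deduce}. We write $[m]=\{1,\ldots,m\}$. The symbol $\E$ denotes an average over a finite set, while $\Ex$ and $\Pb$ refer to our random choices. A subscript on $\Ex$ or $\Pb$ lists the variables being integrated, the others being held fixed.

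\section{Estimates for a single affine form, and a family of codes}\label{sec:local}

Fix $k\geq3$ and put
$$
w=k^2(2k+1)^k,\qquad R=28w.
$$
Fix a prime $Q_0\geq2^{4k+2}w$, and let $\F$ be the field with $Q=Q_0^2$ elements. Define $\gamma_1=\cdots=\gamma_{k-2}=1$ and $\gamma_{k-1}=-(k-2)$ in $\F$. These elements sum to zero, and since $Q_0>k$,
\begin{equation}\label{eq:gamma}
\sum_{l\in I}\gamma_l\neq0\quad\text{whenever }\varnothing\neq I\subsetneq[k-1].
\end{equation}

Let $q>k$ be a prime, to be chosen later. An \emph{edge} is a tuple $(\xi_1,\ldots,\xi_{k-1})\in(\Z/q\Z)^{k-1}$ such that $\xi_l-l\xi_1\in\{-k,\ldots,k\}$ modulo $q$ for all $l$. An edge is determined by these differences together with any one of its entries. Hence each edge shares an entry with fewer than $w$ other edges, and we can greedily divide the edges into $w$ classes so that distinct edges in a class have no entry in common. Note that $w$ does not depend on $q$.

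For $e\in[w]$, let $\phi_e$ be a uniformly random element of the vector space of functions $\phi:\Z/q\Z\to\F$ which satisfy
\begin{equation}\label{eq:relation}
\sum_{l=1}^{k-1}\gamma_l\phi(\xi_l)=0
\end{equation}
for all edges in the $e$th class. We choose the $\phi_e$ independently and set $\Phi=(\phi_1,\ldots,\phi_w)$. Call a map $\zeta$ from a finite set $S$ to $\Z/q\Z$ \emph{free} if it is injective and no nonconstant edge has all its entries in $\zeta(S)$.

\begin{lemma}\label{lem:Phi}
For every edge $(\xi_1,\ldots,\xi_{k-1})$, the vector $\sum_l\gamma_l\Phi(\xi_l)\in\F^w$ has a zero coordinate. If $\zeta:S\to\Z/q\Z$ is free, then the vectors $\Phi(\zeta(x))$, $x\in S$, are independent and uniform in $\F^w$.
\end{lemma}

\begin{proof}
For the first assertion, take the coordinate given by the class of the edge. For the second, it suffices by linearity to show that for each class, every function $\zeta(S)\to\F$ extends to a solution of the equations \eqref{eq:relation} of that class. A constant edge imposes no condition. A nonconstant edge has an entry $\xi\notin\zeta(S)$, and the total coefficient of $\phi(\xi)$ in its equation is nonzero by \eqref{eq:gamma}. We may therefore solve for $\phi(\xi)$. This can be done for all edges of the class at once, since they have no entries in common.
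\end{proof}

Now let $G=\F_p^n$ with $p\geq q$. Define $\kappa:\F_p\to\Z/q\Z$ by $\kappa(y)=\lfloor qy/p\rfloor$ for $0\leq y<p$. A \emph{random affine form} is a map $\psi(x)=b\cdot x+\tau$, where $b\in\F_p^n$ and $\tau\in\F_p$ are independent and uniform.

\begin{lemma}\label{lem:form}
Let $\psi$ be a random affine form, and let $\zeta=\kappa\circ\psi$.
\begin{enumerate}
\item[(i)] If $x_0,\ldots,x_{k-1}$ is a $k$-AP in $G$ and $\zeta(x_0)=0$, then $(\zeta(x_1),\ldots,\zeta(x_{k-1}))$ is an edge.
\item[(ii)] For each $x\in G$ we have $\Pb(\zeta(x)=0)\geq1/(2q)$.
\item[(iii)] There is a constant $D=D(k,t)\geq1$ such that, for every $k$-AP-free set $S\subset G$ with $|S|\leq t$,
$$
\Pb(\zeta|_S\text{ is not free})\leq\frac Dq,\qquad
\Pb\big(\zeta|_S\text{ is not free and }0\in\zeta(S)\big)\leq\frac D{q^2}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use representatives in $[0,p)$ to write $q\psi(x_l)/p=\zeta(x_l)+\theta_l$ with $0\leq\theta_l<1$. Since $\psi(x_l)=l\psi(x_1)-(l-1)\psi(x_0)$ in $\F_p$, we have
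$$
\zeta(x_l)-l\zeta(x_1)\equiv l\theta_1-(l-1)\theta_0-\theta_l\pmod q,
$$
and the right-hand side is an integer of absolute value at most $l$. Part (ii) holds because $\psi(x)$ is uniform in $\F_p$.

For (iii), let $\|\cdot\|$ denote the distance to the nearest integer. If $\zeta|_S$ is not free, then one of the following holds.
\begin{enumerate}
\item[(1)] There are distinct $x,x'\in S$ with $\|(\psi(x)-\psi(x'))/p\|\leq1/q$.
\item[(2)] There are $x_1,\ldots,x_{k-1}\in S$, not all equal, with $\|(\psi(x_l)-l\psi(x_1))/p\|\leq2k/q$ for all $l$.
\end{enumerate}
The values of $\psi$ at two distinct points are independent and uniform. So for each choice of the points, these events have probability $O_k(1/q)$; in case (2) we use an index $l$ with $x_l\neq x_1$. A union bound gives the first estimate.

Suppose in addition that $\zeta(x_0)=0$ for some $x_0\in S$. In case (1), put $y=x-x'$. In case (2), consider the vectors
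$$
x_l-lx_1+(l-1)x_0,\qquad 1\leq l\leq k-1.
$$
If they all vanished, then $x_0,\ldots,x_{k-1}$ would be a nonconstant $k$-AP in $S$. So we may let $y$ be the first nonzero one. In both cases $y\neq0$ depends only on the chosen points, and
$$
\|b\cdot y/p\|\leq3k/q,\qquad\|\psi(x_0)/p\|\leq1/q.
$$
The pair $(b\cdot y,\psi(x_0))$ is uniform in $\F_p^2$, so this has probability $O_k(1/q^2)$. Another union bound completes the proof.
\end{proof}

For a subspace $\CE\subset\F^m$, let $\CE^{(2)}$ be the span of the coordinatewise products of pairs of elements of $\CE$. The following is the standard algebraic geometry construction; compare \cite{CC}.

\begin{lemma}\label{lem:code}
Let $m_0=Q_0^j$ for some $j\geq1$, and let $m=Rm_0$. There is a subspace $\CE\subset\F^m$ with $\dim\CE^{(2)}\leq7m_0$ such that any $m_0$ coordinates of a uniformly random element of $\CE$ are independent and uniform in $\F$.
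\end{lemma}

\begin{proof}
The $j$th field in the tower of Garcia and Stichtenoth \cite{GS} is a function field with constant field $\F$, genus at most $Q_0^j=m_0$, and at least $(Q_0-1)Q_0^j\geq m+1$ rational places. Choose distinct rational places $\mathfrak p_0,\ldots,\mathfrak p_m$. Let $\CE$ be the image of the Riemann--Roch space of $3m_0\mathfrak p_0$ under evaluation at $\mathfrak p_1,\ldots,\mathfrak p_m$.

If $I\subset[m]$ and $|I|\leq m_0$, then $3m_0\mathfrak p_0-\sum_{i\in I}\mathfrak p_i$ has degree at least twice the genus. By the Riemann--Roch theorem, the kernel of evaluation at $(\mathfrak p_i)_{i\in I}$ has codimension $|I|$, so $\CE$ projects onto $\F^I$. Products of two of our functions lie in the Riemann--Roch space of $6m_0\mathfrak p_0$, whose dimension is at most $6m_0+1$.
\end{proof}

\section{Proof of Theorem \ref{thm:random}}\label{sec:random}

We keep the notation of Section~\ref{sec:local}, and choose the remaining constants in the following order. First put
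$$
T=16DQ^{wt},\qquad\delta=\min\Big(\frac1R,\frac1{20T}\Big).
$$
Next choose an integer $r>wt$ such that
\begin{equation}\label{eq:r}
2Q^{(wt-r)\delta}\leq e^{-T},
\end{equation}
and put $H=Q^{(w+r)t}$. Finally choose a prime $q>k$ such that
\begin{equation}\label{eq:q}
16\cdot2^RDH/q\leq1/20,
\end{equation}
and put $J=16q$. All of these depend only on $k$ and $t$.

Let $G=\F_p^n$ with $p\geq q$. Let $m=Rm_0$ and $\CE$ be as in Lemma~\ref{lem:code}, put $K=2^m$, and let $\chi:G\to[K]$ be a coloring. The value of $m$ is chosen at the end of the section. For a vector $v\in\CE^r$ or a matrix $M\in\CE^{w\times r}$ of codewords, we write $v(i)\in\F^r$ and $M(i)\in\F^{w\times r}$ for the result of taking the $i$th coordinate of every entry.

We call $(i,j)\in[m]\times[J]$ a \emph{position} in \emph{row} $i$. At each position we choose
\begin{itemize}
\item a random affine form $\psi_{ij}$, and we put $\zeta_{ij}=\kappa\circ\psi_{ij}$;
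\item a copy $\Phi_{ij}$ of the random function $\Phi$;
\item a uniform label $u_{ij}\in\F^r$;
\item a uniform mask $\rho^a_{ij}\in\F^w$ for each $a\in[K]^2$.
\end{itemize}
All these choices are independent. A point $x\in G$ \emph{selects} the position $(i,j)$ if $j$ is the least index with $\zeta_{ij}(x)=0$. Let $\Pi(x)$ be the set of positions selected by $x$. It contains at most one position from each row. For $a\in[K]^2$ define
\begin{align*}
g(x)&=\E_{v\in\CE^r}\prod_{(i,j)\in\Pi(x)}Q^r\,1\big[u_{ij}=v(i)\big],\\
f_a(x)&=\E_{M\in\CE^{w\times r}}\prod_{(i,j)\in[m]\times[J]}Q^w\,1\big[\Phi_{ij}(\zeta_{ij}(x))=M(i)u_{ij}+\rho^a_{ij}\big].
\end{align*}

Call a set $\Pi$ of positions \emph{bad} if there are $a_1,\ldots,a_{k-1}\in[K]^2$, not all equal, and $z\in(\CE^{(2)})^w$ such that
\begin{equation}\label{eq:bad}
z(i)+\sum_{l=1}^{k-1}\gamma_l\rho^{a_l}_{ij}\quad\text{has a zero coordinate for every }(i,j)\in\Pi.
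\end{equation}
Every subset of a bad set is bad. Our random set will be sampled from the weight
$$
F(x)=1[\Pi(x)\text{ is not bad}]\cdot g(x)\cdot\E_{\iota\in[K]}f_{(\chi(x),\iota)}(x),
$$
which satisfies
\begin{equation}\label{eq:sup}
0\leq F\leq Q^{(r+wJ)m}.
\end{equation}

\begin{lemma}\label{lem:mono}
Every $k$-AP in the support of $F$ is monochromatic.
\end{lemma}

\begin{proof}
Let $x_0,\ldots,x_{k-1}$ be such a progression. Since $g(x_0)>0$, there is $v\in\CE^r$ with $u_{ij}=v(i)$ for all $(i,j)\in\Pi(x_0)$. For each $l\in[k-1]$ there are $M_l\in\CE^{w\times r}$ and an index $a_l$ with first coordinate $\chi(x_l)$ such that
$$
\Phi_{ij}(\zeta_{ij}(x_l))=M_l(i)u_{ij}+\rho^{a_l}_{ij}
$$
at all positions. Define $z(i)=\sum_l\gamma_lM_l(i)v(i)$, so that $z\in(\CE^{(2)})^w$. For $(i,j)\in\Pi(x_0)$ we have
$$
z(i)+\sum_l\gamma_l\rho^{a_l}_{ij}=\sum_l\gamma_l\Phi_{ij}(\zeta_{ij}(x_l)),
$$
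and this vector has a zero coordinate by Lemmas~\ref{lem:form}(i) and~\ref{lem:Phi}. As $\Pi(x_0)$ is not bad, we must have $a_1=\cdots=a_{k-1}$. Thus $x_1,\ldots,x_{k-1}$ have the same color. Reversing the progression shows that $x_0,\ldots,x_{k-2}$ have the same color, and the two lists overlap because $k\geq3$.
\end{proof}

It remains to compute the correlations of $F$. Fix a nonempty $k$-AP-free set $S\subset G$ with $|S|\leq t$. We will prove that
\begin{equation}\label{eq:corr}
\Ex\prod_{x\in S}F(x)=1+O_t(e^{-m/2}).
\end{equation}
Call a position $(i,j)$ \emph{free} if $\zeta_{ij}|_S$ is free. A position which is not free is \emph{singular} if $0\in\zeta_{ij}(S)$, and \emph{tied} otherwise. A free position is selected by at most one point of $S$, and a tied position by none. The types depend only on the forms $\psi_{ij}$, and are independent for different positions. By Lemma~\ref{lem:form}(iii), a position is tied with probability at most $D/q$ and singular with probability at most $D/q^2$.

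Let $Y$ be the number of singular positions. By \eqref{eq:q},
\begin{equation}\label{eq:tail}
\Ex\big(H^Y1[Y>m_0]\big)\leq2^{-Rm_0}\,\Ex(2^RH)^Y
\leq2^{-m}\Big(1+\frac{2^RDH}{q^2}\Big)^{16qm}\leq e^{-m/2}.
\end{equation}
For a family $\ve a=(a_x)_{x\in S}$ of elements of $[K]^2$, put
$$
W=\prod_{x\in S}g(x),\qquad V_{\ve a}=\prod_{x\in S}f_{a_x}(x).
$$
We expand $W$ as an average over independent $v_x\in\CE^r$, and $V_{\ve a}$ as an average over independent $M_x\in\CE^{w\times r}$, where $x\in S$. For fixed $(v_x)$ and $(M_x)$, the resulting expressions are products over the positions. Note that $W$ depends only on the forms $\psi$ and the labels $u$.

\subsection*{The weight $W$}

We claim that, for every choice of the forms,
\begin{equation}\label{eq:W}
\Ex_uW\leq H^Y,\qquad\text{and}\qquad\Ex_uW=1\quad\text{if }Y\leq m_0.
\end{equation}
At a position selected by exactly one point of $S$, the factor has mean $1$ over $u_{ij}$. After these factors are removed, only positions selected by at least two points remain. They are singular, and each contributes at most $Q^{rt}\leq H$. This gives the first assertion. If $Y\leq m_0$, then for each $x$ the remaining factors involve $v_x(i)$ for at most $m_0$ rows $i$, once each. By Lemma~\ref{lem:code}, their product has average $1$ over $v_x$, whatever the remaining labels are. This gives the second assertion. From \eqref{eq:tail} and \eqref{eq:W} we obtain
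\begin{equation}\label{eq:EW}
\Ex W=1+O(e^{-m/2}).
\end{equation}

\subsection*{Distinct masks}

Suppose that the indices $a_x$ are distinct. We show that
\begin{equation}\label{eq:distinct}
\Ex\Big(WV_{\ve a}\prod_{x\in S}1[\Pi(x)\text{ is not bad}]\Big)=1+O_t(e^{-m/2}).
\end{equation}
At every position the masks $\rho_{ij}^{a_x}$, $x\in S$, are independent and uniform, so the factor of $V_{\ve a}$ at that position has mean $1$ over the masks. Hence $\Ex(WV_{\ve a})=\Ex W$. By \eqref{eq:EW}, it is enough to prove for each $y\in S$ that
\begin{equation}\label{eq:badsmall}
\Ex\big(WV_{\ve a}1[\Pi(y)\text{ is bad}]\big)\ll e^{-m/2}.
\end{equation}

Fix the forms and the labels, and let $\Pi'$ be the set of free positions in $\Pi(y)$. If $\Pi(y)$ is bad then so is $\Pi'$, and the latter event depends only on the masks at positions in $\Pi'$. At each position in $\Pi'$, the factor of $V_{\ve a}$ has mean $1$ over $\Phi_{ij}$ by Lemma~\ref{lem:Phi}, whatever the masks are. At each other position it has mean $1$ over the masks. Therefore
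$$
\Ex_{\Phi,\rho}\big(V_{\ve a}1[\Pi(y)\text{ is bad}]\big)\leq\Ex_{\Phi,\rho}\big(V_{\ve a}1[\Pi'\text{ is bad}]\big)=\Pb_\rho(\Pi'\text{ is bad}).
$$
Given $z$ and indices $a_1,\ldots,a_{k-1}$ which are not all equal, the vectors in \eqref{eq:bad} are uniform in $\F^w$ by \eqref{eq:gamma}, and are independent for different positions. There are at most $4^{km}$ choices for the indices, and at most $Q^{7wm_0}=Q^{m/4}$ choices for $z$. If $|\Pi'|\geq m/2$, the choice of $Q_0$ therefore gives
$$
\Pb_\rho(\Pi'\text{ is bad})\leq4^{km}Q^{m/4}(w/Q)^{m/2}\leq2^{-m}.
$$
By \eqref{eq:tail} and \eqref{eq:W}, the left-hand side of \eqref{eq:badsmall} is thus at most
$$
2^{-m}\Ex W+e^{-m/2}+\Pb\big(Y\leq m_0\text{ and }|\Pi'|<m/2\big).
$$
Every position in $\Pi(y)\setminus\Pi'$ is singular, and $m_0\leq m/4$. So in the last event there are more than $m/4$ rows in which $y$ selects no position. By Lemma~\ref{lem:form}(ii), a given row has this property with probability at most $(1-1/(2q))^{16q}\leq e^{-8}$, independently of the other rows. The last event therefore has probability at most $2^me^{-2m}$. This proves \eqref{eq:badsmall}, and hence \eqref{eq:distinct}.

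\subsection*{Repeated masks}

Next we show that for every family $\ve a$,
\begin{equation}\label{eq:repeated}
\Ex(WV_{\ve a})\leq2e^{m/10}.
\end{equation}
Fix the masks, the vectors $v_x$ and the matrices $M_x$. Call row $i$ \emph{deficient} if the linear map
$$
\F^r\to(\F^w)^S,\qquad u\mapsto(M_x(i)u)_{x\in S}
$$
is not surjective. Consider the mean over $\Phi_{ij}$ and $u_{ij}$ of the factor of $WV_{\ve a}$ at the position $(i,j)$.
\begin{itemize}
\item At a free position the mean is $1$. Indeed, the factor from $V_{\ve a}$ has mean $1$ over $\Phi_{ij}$ for each $u_{ij}$, by Lemma~\ref{lem:Phi}. At most one factor from $W$ is present, and it has mean $1$ over $u_{ij}$.
\item At a tied position there is no factor from $W$, so the mean is at most $Q^{wt}$. If row $i$ is not deficient, then the vectors $M_x(i)u_{ij}$, $x\in S$, are independent and uniform, and the mean is exactly $1$.
\item At a singular position the mean is at most $Q^{(w+r)t}=H$.
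\end{itemize}
After averaging over $\psi_{ij}$ as well, the factor is at most
$$
1+\frac{DH}{q^2}+\frac{DQ^{wt}}q\,1[\text{row }i\text{ is deficient}].
$$
Let $X$ be the number of deficient rows. Multiplying over the positions and using \eqref{eq:q}, we get
$$
\Ex(WV_{\ve a})\leq e^{m/20}\,\E_{(M_x)}e^{TX}.
$$
A uniformly random linear map $\F^r\to(\F^w)^S$ fails to be surjective with probability at most $Q^{wt-r}$. Since $\lceil\delta m\rceil\leq m_0$, Lemma~\ref{lem:code} shows that the maps belonging to any $\lceil\delta m\rceil$ rows are independent and uniform. By a union bound and \eqref{eq:r}, the proportion of $(M_x)$ with $X\geq\delta m$ is at most $2^mQ^{(wt-r)\delta m}\leq e^{-Tm}$. As $X\leq m$, it follows that
$$
\E_{(M_x)}e^{TX}\leq e^{T\delta m}+1\leq2e^{m/20}.
$$
This proves \eqref{eq:repeated}.

\subsection*{Conclusion of proof}

The left-hand side of \eqref{eq:corr} is the average of the left-hand side of \eqref{eq:distinct} over the families $a_x=(\chi(x),\iota_x)$, where $(\iota_x)\in[K]^S$. The proportion of these families with a repeated index is at most $t^22^{-m}$. By \eqref{eq:repeated}, they contribute at most $2t^22^{-m}e^{m/10}\ll_te^{-m/2}$. Applying \eqref{eq:distinct} to the other families gives \eqref{eq:corr}.

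Given $0<\eta\leq1/2$, let $m$ be the least number of the form $RQ_0^j$, $j\geq1$, such that $2^m\geq1/\eta$ and the error bound in \eqref{eq:corr} is at most $\eta$. Then $m\ll_{k,t}\log(1/\eta)$. By \eqref{eq:sup} we have $F\leq\eta^{-C_0}$ for a suitable $C_0=C_0(k,t)\geq q$. Conditionally on $F$, put each $x\in G$ into $A$ independently with probability $\alpha F(x)\leq1$. Then
$$
\Pb(S\subset A)=\alpha^{|S|}\,\Ex\prod_{x\in S}F(x)
$$
for every $S\subset G$. Properties (a), (b) and (c) follow from Lemma~\ref{lem:mono}, from \eqref{eq:corr}, and from the bound on $F$, respectively.

Finally, suppose that $\eta\leq\beta_k(G)$. Take $K'=\lceil\eta^{-1}\log(2t/\eta)\rceil$ independent random translates of a $k$-AP-free set of density at least $\eta$. Color each point by the index of the first translate containing it, or by $0$ if there is none. A given point has color $0$ with probability at most $\eta/(2t)$. For each outcome of the coloring, apply what we have proved with $\eta'=\min(\eta/2,1/(K'+1))$ in place of $\eta$, and delete the points of color $0$ from the resulting set. By (a), what remains is $k$-AP-free. It contains a given $k$-AP-free set $S$ with $|S|\leq t$ with probability between $(1-\eta/2)^2\alpha^{|S|}$ and $(1+\eta/2)\alpha^{|S|}$. Since $\eta'\geq\eta^{O_t(1)}$, the last assertion of the theorem follows after increasing $C_0$. \qed

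\section{Proofs of Theorems \ref{thm:main} and \ref{thm:forms}}\label{sec:deduce}

We begin with Theorem~\ref{thm:main}. Let $t=2^s$ and $C_0=C_0(3,t)$. Let $B$ be sufficiently large in terms of $s$, and put
$$
C=B(C_0t+1),\qquad\Gamma=\eps^{-BC_0t}.
$$
Condition \eqref{eq:range} implies that $N\geq4^C\geq C_0$.

\subsection*{The choice of the random set}

If $\alpha\leq\beta_3(G)^C$, let $A$ be the random $3$-AP-free set given by Theorem~\ref{thm:random} with $\eta=\min(\eps^B,\beta_3(G))$.

Otherwise put $\eta=\eps^B$. For a prime $P$, a subset of $\Z/P\Z$ of density $\beta$ has $O(\beta^{-1}\log P)$ translates that cover the group, as one sees by choosing them at random. By \eqref{eq:behrend} and Bertrand's postulate, there is therefore a prime $P\geq\exp(c_*\log^2(1/\eta))$, with $c_*>0$ absolute, such that $\Z/P\Z$ can be partitioned into at most $1/(2\eta)$ sets which are $3$-AP-free. Color $x\in\{0,\ldots,N-1\}$ according to the part containing $x\bmod P$ and according to whether $x<N/2$. A monochromatic $3$-AP in $G$ is then a $3$-AP of integers whose common difference is a multiple of $P$ of absolute value less than $N/2$. So there are at most $N^2/P$ nontrivial ones. Let $A$ be the random set given by Theorem~\ref{thm:random} for this coloring.

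In both cases $\alpha\leq\eta^{C_0}$ as required, property (b) holds with $\eta\leq\eps^B$, and
\begin{equation}\label{eq:crude}
\Pb(S\subset A)\leq\Gamma\alpha^{|S|}\quad\text{whenever }|S|\leq t.
\end{equation}
In the second case \eqref{eq:crude} follows from (c). In the first case it follows from (b), because the probability is zero unless $S$ is $3$-AP-free.

\subsection*{Gowers uniformity}

Let $f=\alpha^{-1}1_A$. We have
\begin{equation}\label{eq:expand}
\Ex\|f-1\|_{U^s}^{2^s}=\E_{x\in G}\E_{\ve h\in G^s}\sum_{\Omega\subset\{0,1\}^s}(-1)^{|\Omega|}\,\Ex\prod_{\om\in\Omega}f(x+\om\cdot\ve h).
\end{equation}
If the $2^s$ points $x+\om\cdot\ve h$ are distinct and form a $3$-AP-free set, the inner sum is $O_s(\eps^B)$ by (b). If they are distinct but contain a nontrivial $3$-AP, then $(\om-2\om'+\om'')\cdot\ve h=0$ for some distinct $\om,\om',\om''$. This is a nontrivial linear equation, so by \eqref{eq:crude} these $\ve h$ contribute $O_s(\Gamma/N)$.

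For each remaining $\ve h$, let $U\subset\F_N^s$ be the span of the differences $\om-\om'$ with $\om\cdot\ve h=\om'\cdot\ve h$, and let $j=\dim U\geq1$. The proportion of $\ve h$ with a given value of $j$ is $O_s(N^{-j})$. Some $s-j$ standard basis vectors span a complement of $U$, and the $2^{s-j}$ vertices $\om$ in their span give distinct points. Hence, for any $\Omega$, the size of $\Omega$ exceeds the number of distinct points $x+\om\cdot\ve h$, $\om\in\Omega$, by at most $2^s-2^{s-j}\leq j2^{s-1}$. By \eqref{eq:crude}, the inner sum in \eqref{eq:expand} is $O_s(\Gamma\alpha^{-j2^{s-1}})$. Using \eqref{eq:range}, we conclude that
$$
\Ex\|f-1\|_{U^s}^{2^s}\ll_s\eps^B+\Gamma\sum_{j=1}^s\big(\alpha^{2^{s-1}}N\big)^{-j}\ll_s\eps^B+\Gamma\eps^C\ll\eps^B.
$$
The implied constants do not depend on $B$. For large $B$, Markov's inequality gives $\|f-1\|_{U^s}\leq\eps/4$ with probability at least $3/4$. In that event the mean $\mu=|A|/(\alpha N)$ of $f$ satisfies $|\mu-1|\leq\eps/4$, and
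$$
\|\nu_A-1\|_{U^s}=\mu^{-1}\|f-\mu\|_{U^s}\leq\eps.
$$

\subsection*{The progression count}

In the first case $A$ is $3$-AP-free, and there is nothing left to prove. In the second case, (a) and \eqref{eq:crude} show that the expected number of nontrivial $3$-APs in $A$ is at most $\Gamma\alpha^3N^2/P$. With probability at least $3/4$, their number is at most four times this bound. Fix an outcome in which this event and the previous one both hold. Then
$$
\Lambda_3(\nu_A)-\frac N{|A|^2}\leq\frac{4\Gamma}{\mu^3P}\leq8\exp\big(BC_0t\log(1/\eps)-c_*B^2\log^2(1/\eps)\big).
$$
For large $B$ this is at most $\exp(-\log^2(1/\eps))$, which proves Theorem~\ref{thm:main}. \qed

\subsection*{General linear forms}

We turn to Theorem~\ref{thm:forms}. Now let $C_0=C_0(k,2t)$, let $B$ be large in terms of $t$, and let $C\geq B(2tC_0+1)$. Put $\eta=\eps^B$ and $\alpha=\eta^{C_0}$, so that $\alpha^{-2t}/N\leq\eta$. Let $A$ be the random $k$-AP-free set from Theorem~\ref{thm:random}, with $2t$ in place of $t$. For $\CL$ as in the statement, put
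$$
X_{\CL}=\E_{\ve x\in G^t}\prod_{L\in\CL}\alpha^{-1}1_A(L(\ve x)).
$$
Then $X_{\CL}^2$ is the analogous average for the system
$$
\CL'=(\CL\times\{0\})\cup(\{0\}\times\CL)\subset\Z^{2t}.
$$
The two halves of $\CL'$ are disjoint because $0\notin\CL$. Any $3$-AP in $\CL'$ has two terms in one half, and so its third term lies in the same half. Hence every $k$-AP in $\CL'$ lies in one half, and $\CL'$ is $k$-AP-free.

Since $p$ is large, all but a proportion $O_t(1/N)$ of $\ve x\in G^{2t}$ satisfy no equation $L(\ve x)=L'(\ve x)$ or $L(\ve x)+L''(\ve x)=2L'(\ve x)$, with $L,L',L''\in\CL'$, other than those that hold identically over $\Z$. For such $\ve x$ the values of the forms are distinct and make up a $k$-AP-free set. Using (b) for these $\ve x$ and the trivial bound $\alpha^{-2t}$ for the others, we get $\Ex X_{\CL}^2=1+O_t(\eta)$. In the same way $\Ex X_{\CL}=1+O_t(\eta)$.

There are $O_t(1)$ systems $\CL$, so $\Ex\sum_{\CL}(X_{\CL}-1)^2\ll_t\eta$. We may thus fix $A$ with $X_{\CL}=1+O_t(\eta^{1/2})$ for all $\CL$. The system consisting of the single form $x_1$ shows that $A$ has density $(1+O_t(\eta^{1/2}))\alpha\geq\eps^C$. Replacing $\alpha^{-1}1_A$ by $\nu_A$ therefore leaves every average equal to $1+O_t(\eps^{B/2})$. For large $B$ the error is at most $\eps$. \qed

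\section{Related questions}

Shao \cite[Section~4]{Shao} asked whether there is an $s$ such that $\|\nu_A-1\|_{U^s}=o(1)$ forces a nontrivial $3$-AP in $A$, or in every relatively dense subset of $A$. By \eqref{eq:power}, both answers are negative in $\Z/N\Z$.

In $\F_p^n$ the answer depends on the order of the quantifiers. For a fixed odd prime $p$, the bound \eqref{eq:lower} and the theorem of Ellenberg and Gijswijt \cite{EG} show that some $s=s(p)$ suffices. This is the argument of \cite{Shao}, which gives $s=5$ for $p=3$. However, no single $s$ works for all $p$. Indeed, products of $3$-AP-free sets are $3$-AP-free, so \eqref{eq:behrend} gives
$$
\beta_3(\F_p^n)\geq N^{-C_*/\sqrt{\log p}}.
$$
If $p$ is large in terms of $s$, we may therefore apply Theorem~\ref{thm:forms} with $k=3$, $t=2^s$ and $\eps=N^{-1/C}$. The forms $x+\om\cdot\ve h$ make up a $3$-AP-free system. Expanding the Gowers norm, we obtain for every $n\geq1$ a $3$-AP-free set $A\subset\F_p^n$ with $\|\nu_A-1\|_{U^s}^{2^s}\ll_sN^{-1/C}$.

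We have not determined how the exponents depend on $s$. By \eqref{eq:lower}, the exponent $c$ in \eqref{eq:power} cannot exceed $2^{-s}$. Our value is much smaller, since the constant $C_0$ produced in Section~\ref{sec:random} is doubly exponential in $t=2^s$.

\begin{question}
Does \eqref{eq:power} hold for some $3$-AP-free set $A\subset\Z/N\Z$ with $c=2^{-O(s)}$, for all primes $N$ that are large in terms of $s$?
\end{question}

\end{document}
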